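\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Con}{Conjecture}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Li}{Li}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}

\begin{document}
\title[$\ell$-Genocchi irregular primes in arbitrary sets]
{Counting $\ell$-Genocchi irregular primes in arbitrary sets
and in progressions of large modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime. A prime $p$ is $\ell$-Genocchi irregular if it divides
$\ell(1-\ell^k)B_k$ for some even $k$ with $2\le k\le p-3$. Moree and Sgobba gave a lower
bound for the number of these primes in a fixed arithmetic progression. We replace the lower
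bound by a two-sided formula, and the progression by an arbitrary set of primes, at the cost
of a few exceptional $\ell$. For a set of density $\alpha$ and a given relative precision
there are $O(\log(2/\alpha))$ exceptions. Up to this precision and boundedly many $\ell$,
this reduces their conjectured asymptotic to Siegel's conjecture for progressions.

For every $\ell$ we prove their lower bound with error $O(x^{5/6+\epsilon})$. We extend it
to moduli up to $x^{1/2-\epsilon}$ (up to $x^{1-\epsilon}$ for almost all classes), to short
intervals, and to any index of irregularity. Finally we show that their constant is the exact
density of the prime moduli of Ramanujan-style congruences for newforms of level $\ell$, in
weights not divisible by $p-1$. The proofs use the recently established Riemann hypothesis
for Dedekind zeta functions.
\end{abstract}
\maketitle

\section{Introduction}
The Bernoulli numbers are the rational numbers $B_n$ determined by
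\[ \frac{t}{e^t-1}=\sum_{n\ge0}B_n\frac{t^n}{n!}. \]
Call an odd prime $p$ \emph{$B$-regular} when none of the numerators of
$B_2,B_4,\dots,B_{p-3}$ is a multiple of $p$, and \emph{$B$-irregular} when one is. By
Kummer's criterion, $p$ is $B$-irregular exactly when it divides the class number of
$\Q(\zeta_p)$. Neither kind of prime is known to have positive density. Improving on Luca,
Pizarro-Madariaga and Pomerance \cite{LPP}, a recent note of Lai \cite{Lai} gives at least
$(1-o(1))\log x\log\log\log x/(\log\log x)^2$ irregular primes up to $x$.

The expected truth goes back to Siegel \cite{Siegel}, who considered the case $d=1$ of the
following statement. Throughout, $p,q,\ell$ are primes, $\ell$ is odd, and $a,d$ are coprime
positive integers. We call $\ell$ the \emph{level}.

\begin{Con}[Siegel's conjecture for progressions]\label{con:S}
For all $a$ and $d$, the $B$-regular primes have relative density $1/\sqrt e$ among the
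primes $p\equiv a\bmod d$.
\end{Con}

The \emph{$\ell$-Genocchi numbers} are the integers $G_k=\ell(1-\ell^k)B_k$. For odd $p$ let
$i_\ell(p)$ be the number of even $k\in[2,p-3]$ with $p\mid G_k$. The prime $p$ is
\emph{$\ell$-Genocchi irregular} if $i_\ell(p)\ge1$. Let $\mc P_\ell(x;d,a)$ be the number of
such primes $p\le x$ with $p\equiv a\bmod d$. The main theorem of Moree and Sgobba \cite{MS},
which extends work of Hu, Kim, Moree and Sha \cite{HKMS} on $\ell=2$, gives the following
bound. The constant $\delta_{d,a}<1$ depends on $\ell$ and is defined in \eqref{eq:delta}.

\begin{Thm}[{\cite[Theorem 4]{MS}}]\label{thm:MS}
For fixed $\ell,d,a$ and $\epsilon>0$, and all large $x$,
\[ \mc P_\ell(x;d,a)\ge(1-\delta_{d,a}-\epsilon)\frac{x}{\varphi(d)\log x}. \]
\end{Thm}

\begin{Con}[{\cite[Conjecture 2]{MS}}]\label{con:MS}
For all $a$ and $d$ we have $\mc P_\ell(x;d,a)\sim(1-\delta_{d,a}/\sqrt e)\,\pi(x;d,a)$.
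\end{Con}

We strengthen Theorem \ref{thm:MS} in three ways. We use the Riemann hypothesis for Dedekind
zeta functions (ERH). It was a hypothesis in \cite{MS}, and proofs appeared in preprints of
2026. We quote it as Theorem \ref{thm:ERH}, and it enters only through Lemma \ref{lem:cheb}
and formula \eqref{eq:hooley}. Remark \ref{rem:noERH} gives an extension of Theorem
\ref{thm:MS} that does not need it.

\subsection{A two-sided formula in arbitrary sets of primes}
Conjecture \ref{con:MS} rests on two assumptions. One is Siegel's heuristic. The other is that
$B$-regularity is independent of the order of $\ell$ modulo $p$. We prove a form of the second
for all but a few levels. For odd $p$ put
\[ m_p=\frac{p-1}{2},\qquad w_p=\frac{\varphi(m_p)}{m_p}. \]
For a finite set $\mc S$ of odd primes, let $N_\ell(\mc S)$ be the number of its
$\ell$-Genocchi irregular elements, and put
\begin{equation}\label{eq:M}
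M(\mc S)=\sum_{p\in\mc S}(1-w_p)+\sum_{\substack{p\in\mc S\\ p\ B\text{-irregular}}}w_p .
\end{equation}
Note that $M(\mc S)$ does not depend on $\ell$.

\begin{Thm}\label{thm:sets}
Let $0<\epsilon<1/4$ and let $x$ be large in terms of $\epsilon$. Let $\mc S$ be any set of
primes in $[5,x]$, write $|\mc S|=\alpha\,\pi(x)$, and let $\ell$ run over the odd primes up
to $\exp(x^{\epsilon/2})$.\\
{\rm i)} If $\alpha\ge\exp(-\sqrt{\log x})$, then
\begin{equation}\label{eq:two}
|M(\mc S)-N_\ell(\mc S)|\le\epsilon|\mc S|
\end{equation}
for all but $O\bigl(\epsilon^{-2}\log\frac{2}{\epsilon\alpha}\bigr)$ levels. The implied
constant is absolute.\\
{\rm ii)} If $|\mc S|\ge x^{3/4+\epsilon}$, then \eqref{eq:two} holds for all but
$(\log x)^{O_\epsilon(1)}$ levels.\\
{\rm iii)} If $|\mc S|\ge x^{1/2+\epsilon}$, then $M(\mc S)-N_\ell(\mc S)\le\epsilon|\mc S|$
for all but $(\log x)^{O_\epsilon(1)}$ levels.
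\end{Thm}

The exceptional levels may depend on $x$ and $\mc S$. For a fixed progression their number is
bounded as $x\to\infty$. In that case the first sum in \eqref{eq:M} corresponds, for large
$\ell$, to the main term of Theorem \ref{thm:MS} (see Lemma \ref{lem:weights}). The second sum
is what that theorem leaves out.

\begin{Cor}\label{cor:siegel}
{\rm i)} Assume Conjecture \ref{con:S}. Given $a,d$ and $\epsilon>0$, there is a $C$ such
that for every large $x$
\[ \Bigl|\frac{\mc P_\ell(x;d,a)}{\pi(x;d,a)}-\Bigl(1-\frac{\delta_{d,a}}{\sqrt e}\Bigr)\Bigr|
\le\epsilon \]
for all but at most $C$ levels $\ell\le x$.\\
{\rm ii)} If Conjecture \ref{con:MS} holds for infinitely many levels, then Conjecture
\ref{con:S} is true.\\
{\rm iii)} Fix $a$ and $d$. If the $B$-irregular primes $p\equiv a\bmod d$ have density zero,
then $\mc P_\ell(x;d,a)\sim(1-\delta_{d,a})\pi(x;d,a)$ for every level. Otherwise this holds
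for only finitely many levels.
\end{Cor}

We do not prove Conjecture \ref{con:MS}, and for a fixed level we do not raise the constant
$1-\delta_{d,a}$. By the corollary, the first would prove Siegel's conjecture. The second
would prove that the $B$-irregular primes have positive upper density.

\subsection{A uniform lower bound for every level}
Our second result has no exceptional levels. It involves constants $\kappa_{d,a}(r)>0$, defined
in \eqref{eq:delta}, with $\kappa_{d,a}(1)=1-\delta_{d,a}$.

\begin{Thm}\label{thm:AP}
Let $x\ge3$, let $r\ge1$ and $d\le x$ be integers, and let $I\subseteq[2,x]$ be an interval.
Put
\[ X=\frac1{\varphi(d)}\int_I\frac{du}{\log u},\qquad Y=x^{1/2}\log\ell . \]
Then
\[ \#\{p\in I:\ p\equiv a\bmod d,\ i_\ell(p)\ge r\}\ \ge\ \kappa_{d,a}(r)X-D_a, \]
where $D_a\ge0$ and, for every $\epsilon>0$,
\[ \max_aD_a\ll x^\epsilon X^{2/3}Y^{1/3},\qquad
\frac1{\varphi(d)}\sum_aD_a\ll x^\epsilon X^{2/3}Y^{1/3}\varphi(d)^{-1/6}. \]
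Here $a$ runs over the reduced classes modulo $d$, and the implied constants depend only on
$\epsilon$.
\end{Thm}

For fixed $\ell$ this gives
\[ \mc P_\ell(x;d,a)\ge(1-\delta_{d,a})\frac{\Li(x)}{\varphi(d)}-O(x^{5/6+\epsilon}). \]
In general $D_a=o(X)$ for every class once $I$ has length at least
$x^{1/2+\epsilon}d\log\ell$. For $I=[2,x]$, fixed $\ell$ and any $d\le x^{1-\epsilon}$, we have
$D_a=o(X)$ for almost all classes.

\subsection{Ramanujan-style congruences for newforms of level $\ell$}
For even $k\ge4$ and $\varepsilon=\pm1$ put
\[ E_k(z)=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)e^{2\pi inz},\qquad
E^\varepsilon_{k,\ell}(z)=E_k(z)+\varepsilon\ell^{k/2}E_k(\ell z). \]
A motivation for Theorem \ref{thm:MS} was to count the primes modulo which some
$E^\varepsilon_{k,\ell}$ is congruent to a cusp form. That cusp form may come from level one.
We say that $p$ is a \emph{new Ramanujan prime of level $\ell$} if there are an even $k\ge4$
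with $p-1\nmid k$, a sign $\varepsilon$, a newform $f\in S_k(\Gamma_0(\ell))$ and a prime
$\mathfrak p\mid p$ of its coefficient field such that
$f\equiv E^\varepsilon_{k,\ell}\bmod\mathfrak p$, constant terms included.

The condition $p-1\nmid k$ says that $E_k$ is $p$-integral. The other weights lead to Wieferich
primes \cite[Lemma 3]{MS}, whose density is unknown (cf.\ \cite{Og}). For newforms the
Bernoulli numerators drop out, and the lower bound becomes an asymptotic formula.

\begin{Thm}\label{thm:new}
Fix $\ell,d,a$. The number of new Ramanujan primes $p\le x$ of level $\ell$ with
$p\equiv a\bmod d$ is
\[ (1-\delta_{d,a})\frac{x}{\varphi(d)\log x}
+O_{\ell,d}\Bigl(\frac{x\log\log x}{\log^2x}\Bigr). \]
\end{Thm}

\section{Preliminaries}
\subsection{Divisibility of the $\ell$-Genocchi numbers}
For odd $p\ne\ell$ put
\[ t_p(\ell)=m_p/\ord_p(\ell^2). \]
This is the index of $\langle\ell^2\rangle$ in the group of nonzero squares modulo $p$. Any
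condition on $t_p(\ell)$ is understood to include $p\nmid2\ell$. Part 2) of the next lemma is
contained in \cite[Propositions 1 and 4]{MS}.

\begin{Lem}\label{lem:index}
{\rm 1)} If $t_p(\ell)>r$, then $i_\ell(p)\ge r$.\\
{\rm 2)} A prime $p\ge5$ has $i_\ell(p)=0$ if and only if it is $B$-regular and
$t_p(\ell)=1$.\\
{\rm 3)} For $p\nmid2\ell$ we have $n\mid t_p(\ell)$ if and only if $p$ splits completely in
$\Q(\zeta_{2n},\ell^{1/n})$.
\end{Lem}
\begin{proof}
By the von Staudt--Clausen theorem, $B_{2j}$ is $p$-integral for $1\le j<m_p$. If $p\ne\ell$,
exactly $t_p(\ell)-1$ of these $j$ satisfy $p\mid\ell^{2j}-1$. If $p=\ell\ge5$, then
$p\mid G_2$. This gives 1) and 2). Finally, $n\mid t_p(\ell)$ means that $p\equiv1\bmod2n$ and
$\ell^{(p-1)/n}\equiv1\bmod p$, which gives 3).
\end{proof}

\subsection{Degrees of Kummer extensions}
\begin{Lem}\label{lem:degree}
Let $\ell_1,\dots,\ell_j$ be distinct odd primes, let $n_1,\dots,n_j$ divide $N$, and put
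$F=\Q(\zeta_N,\ell_1^{1/n_1},\dots,\ell_j^{1/n_j})$. Suppose that
\begin{equation}\label{eq:indep}
\text{for each $i$, either $n_i$ is odd or $\ell_i\nmid N$.}
\end{equation}
Then $[F:\Q(\zeta_N)]=n_1\cdots n_j$. If $j=1$, then $[F:\Q(\zeta_N)]\ge n_1/2$ even without
\eqref{eq:indep}.
\end{Lem}
\begin{proof}
By Kummer theory the degree is $n_1\cdots n_j/|U|$, where $U$ is the set of tuples $(e_i)$,
$0\le e_i<n_i$, for which the positive real number $\theta=\prod\ell_i^{e_i/n_i}$ lies in
$\Q(\zeta_N)$. For such a tuple $\Q(\theta)$ is real and Galois over $\Q$. The conjugates of
$\theta$ have absolute value $\theta$, so they are $\pm\theta$, and $\theta^2\in\Q$. Hence
$e_i\in\{0,n_i/2\}$ for each $i$. If $e_i=n_i/2$, then $n_i$ is even and $\ell_i$ ramifies in
$\Q(\theta)$, so $\ell_i\mid N$. Both claims follow.
\end{proof}

\subsection{Truncating the weights $w_p$}
Put $P_y=\prod_{q\le y}q$ and $v_y(p)=\prod_{q\mid(m_p,P_y)}(1-1/q)$. Then
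\begin{equation}\label{eq:vw}
0\le v_y(p)-w_p\le1-\frac{w_p}{v_y(p)}\le\sum_{q\mid m_p,\ q>y}\frac1q .
\end{equation}

\section{Further preliminaries}
Here we state the analytic results that we quote and derive the forms in which they are used.

\subsection{The Chebotarev density theorem}
The following theorem is due to OpenAI. We take the statement from Liu
\cite[Theorem 1.1]{Liu}, who gives an alternative proof and references to the original. We use
it as a black box.

\begin{Thm}[ERH]\label{thm:ERH}
For every number field $F$, all zeros of $\zeta_F(s)$ with $0<\Re s<1$ have $\Re s=1/2$.
\end{Thm}

\begin{Lem}\label{lem:cheb}
Let $F/\Q$ be Galois with metabelian group $\Gamma$. Let $Q$ be the product of $[F:\Q]$ and the
primes ramified in $F$. Let $\pi_C(x)$ count the unramified $p\le x$ with Frobenius class $C$.
Then, for $x\ge2$ and with an absolute constant,
\[ \sum_C\frac1{|C|}\Bigl(\pi_C(x)-\frac{|C|}{|\Gamma|}\Li(x)\Bigr)^2\ll x\log^2(Qx). \]
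\end{Lem}
\begin{proof}
Murty, Murty and Saradha \cite[Proposition 3.6]{MMS} prove this from the holomorphy of the Artin
$L$-functions of $F/\Q$ away from $s=1$ and the Riemann hypothesis for $\zeta_F$. The first
holds because metabelian groups are monomial. The second is Theorem \ref{thm:ERH}.
\end{proof}

Taking $C=\{1\}$ and using Lemmas \ref{lem:index} and \ref{lem:degree} gives the next lemma.

\begin{Lem}\label{lem:joint}
Let $j\ge0$, let $\ell_1,\dots,\ell_j\le e^\Lambda$ be distinct odd primes, where
$\Lambda\ge\log x$, and let $n_1,\dots,n_j$ be divisors of $N\le x$ satisfying
\eqref{eq:indep}. The number of odd $p\le x$ with $N\mid m_p$ and $n_i\mid t_p(\ell_i)$ for all
$i$ is
\[ \frac{\Li(x)}{\varphi(2N)\,n_1\cdots n_j}+O\bigl((j+1)x^{1/2}\Lambda\bigr). \]
\end{Lem}

\subsection{Large common factors of several indices}
The box principle in the following proof is that of C.\,R.~Matthews \cite{CMa} and of Gupta and
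Murty \cite{GM}.

\begin{Lem}\label{lem:large}
Let $j\ge1$ and $Z\ge2$, and let $\ell_1,\dots,\ell_j$ be as in Lemma \ref{lem:joint}. The
number of $p\le x$ for which $t_p(\ell_1),\dots,t_p(\ell_j)$ have a common prime factor $q>Z$
is
\[ \ll_j\pi(x)Z^{-j}+x^{3/4+1/j}\Lambda. \]
\end{Lem}
\begin{proof}
By Lemma \ref{lem:joint}, the primes $Z<q\le x^{1/4}$ contribute
$\ll_j\pi(x)Z^{-j}+x^{3/4}\Lambda$.

If $q>x^{1/4}$, then all $\ell_i^2$ lie in the subgroup of $\mathbb F_p^*$ of order
$m_p/q<x^{3/4}$. Put $H=\lfloor x^{3/(4j)}\rfloor$. Two of the $(H+1)^j$ products
$\prod\ell_i^{2h_i}$ with $0\le h_i\le H$ are then congruent modulo $p$. So $p$ divides the
numerator of $\prod\ell_i^{2h_i}-1$ for some nonzero vector with $|h_i|\le H$. Each such
numerator is nonzero and has $O_j(H\Lambda)$ prime factors. This leaves $O_j(H^{j+1}\Lambda)$
primes $p$.
\end{proof}

\subsection{Densities in arithmetic progression}\label{sec:dens}
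Put $F_n=\Q(\zeta_{[d,2n]},\ell^{1/n})$. Let $c_a(n)\in\{0,1\}$ be the number of automorphisms
of $F_n$ that send $\zeta_d$ to $\zeta_d^a$ and fix $\Q(\zeta_{2n},\ell^{1/n})$ pointwise. Such
an automorphism is central, since both conditions are stable under conjugation. Among the
primes $p\equiv a\bmod d$, those with $n\mid t_p(\ell)$ have relative density
\[ g(n)=\frac{\varphi(d)c_a(n)}{[F_n:\Q]}. \]
By Lemma \ref{lem:degree},
\begin{equation}\label{eq:gbound}
g(n)\le\frac{2\varphi(d)}{n\varphi([d,n])}\le\frac{2\,(d,n)}{n\varphi(n)}.
\end{equation}
Let $g_0(n)$ be $1/n$ times the relative density of the primes with $n\mid m_p$ in the same
class. If $\ell\nmid dn$, then $F_n$ has degree $n$ over $\Q(\zeta_{[d,2n]})$, so every
automorphism of the latter field extends to one fixing $\ell^{1/n}$. Hence
\begin{equation}\label{eq:g0}
g(n)=g_0(n)\qquad(\ell\nmid dn).
\end{equation}
Define
\begin{equation}\label{eq:delta}
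\delta(t)=\sum_{m\ge1}\mu(m)g(mt),\qquad\delta_{d,a}=\delta(1),\qquad
\kappa_{d,a}(r)=\sum_{t>r}\delta(t).
\end{equation}
This $\delta_{d,a}$ is the constant of \cite{MS}.

The sum $\sum_{m\mid P_y}\mu(m)g(mt)$ is the relative density of the primes with
$t\mid t_p(\ell)$ and $(t_p(\ell)/t,P_y)=1$. Letting $y\to\infty$ gives the first relation
below. The second is M\"obius inversion, which is justified by \eqref{eq:gbound}:
\begin{equation}\label{eq:inv}
0\le\delta(t)\le g(t),\qquad g(n)=\sum_{t:\ n\mid t}\delta(t).
\end{equation}
In particular $\sum_t\delta(t)=g(1)=1$. Also $\kappa_{d,a}(r)\ge g(q)=1/(q(q-1))$ for any prime
$q>r$ not dividing $2d\ell$.

By \cite[Theorem 6]{MS}, which rests on Hooley's method \cite{Hooley}, ERH implies
\begin{equation}\label{eq:hooley}
\#\{p\le x:\ p\equiv a\bmod d,\ t_p(\ell)=1\}
=\frac{\delta_{d,a}\,x}{\varphi(d)\log x}+O_{\ell,d}\Bigl(\frac{x\log\log x}{\log^2x}\Bigr).
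\end{equation}

\subsection{Sieve weights}
We need the fundamental lemma of the sieve \cite[Fundamental Lemma 6.3]{IK} in dimension one.
The weights in it do not depend on the density function, and we apply it to the functions
$n\mapsto\mathbf 1_{n\mid m}/n$.

\begin{Lem}\label{lem:sieve}
For each $\eta>0$ there is an $s\ge1$ with the following property. For every $y\ge2$ there are
numbers $\lambda_n^\pm\in[-1,1]$, supported on the divisors $n\le y^s$ of $P_y$, such that for
all $t,m\ge1$
\[ \sum_{n\mid t}\lambda_n^-\le\mathbf 1_{(t,P_y)=1}\le\sum_{n\mid t}\lambda_n^+,\qquad
\Bigl|\sum_{n\mid m}\frac{\lambda_n^\pm}{n}-\prod_{q\mid(m,P_y)}\Bigl(1-\frac1q\Bigr)\Bigr|
\le\eta . \]
\end{Lem}

\section{Counting irregular primes in arbitrary sets}
\subsection{Statement of results}
We prove a statement in which Bernoulli numbers play no role.

\begin{Thm}\label{thm:artin}
For any subset $\mc R\subseteq\mc S$, Theorem \ref{thm:sets} holds with
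$M(\mc S)-N_\ell(\mc S)$ replaced by
\[ \Delta_\ell=\#\{p\in\mc R:\ t_p(\ell)=1\}-\sum_{p\in\mc R}w_p . \]
\end{Thm}

If $\mc R$ is the set of $B$-regular primes in $\mc S$, then
$\Delta_\ell=M(\mc S)-N_\ell(\mc S)$ by Lemma \ref{lem:index}. So Theorem \ref{thm:artin}
contains Theorem \ref{thm:sets}.

Since nothing is known about $\mc R$, we fix a set of levels and show that nearly every prime
behaves typically on it. In this section $0<\epsilon<1/4$, $\eta=\epsilon/10$, and $x$ is large
in terms of $\epsilon$. Implied constants and $o(1)$ terms depend only on $\epsilon$. We let
$\mc L$ be any set of $K$ primes in the interval $(K,\exp(x^{\epsilon/2})]$, and for odd $p$ we
put
\[ W(p)=\frac1K\,\#\{\ell\in\mc L:\ t_p(\ell)=1\}. \]

\begin{Prop}\label{prop:dense}
Let $k$ be an integer with $1\le k\le2\sqrt{\log x}$, and let $K=bk$ with
$b=\lceil15\eta^{-2}\rceil$. Then $|W(p)-w_p|\le5\eta$ for all but at most $e^{-k}\pi(x)$ odd
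primes $p\le x$.
\end{Prop}

\begin{Prop}\label{prop:sparse}
Let $K=\lceil(\log x)^C\rceil$, where $C=C(\epsilon)$ is sufficiently large. Then
$W(p)\le w_p+5\eta$ for all but at most $x^{1/2+3\epsilon/4}$ odd primes $p\le x$, and
$W(p)\ge w_p-5\eta$ for all but at most $x^{3/4+3\epsilon/4}$ of them.
\end{Prop}

In both proofs we first discard the $K=x^{o(1)}$ primes $p\in\mc L$. We apply Lemma
\ref{lem:joint} only with $j\le\log x$ and $\Lambda=x^{\epsilon/2}$. Its error, including the
discarded primes, is then $O(R)$, where
\[ R=x^{1/2+\epsilon/2}\log x\le x^{5/8+o(1)}. \]
We compare $W(p)$ with $u_y(p)=K^{-1}\#\{\ell\in\mc L:(t_p(\ell),P_y)=1\}$. Clearly
\begin{equation}\label{eq:uW}
0\le u_y(p)-W(p)\le\frac1K\,\#\{\ell\in\mc L:\ t_p(\ell)\text{ has a prime factor}>y\}.
\end{equation}

\subsection{The proof of Proposition \ref{prop:dense}}
Since $\eta<1/40$, we have $\eta b\ge600$. Put $Z=x^{1/(10k)}$. Then
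$Z\ge\exp(\sqrt{\log x}/20)>K$, and $m_p$ has fewer than $10k$ prime factors above $Z$. We
remove four sets of primes.

\emph{Step 1: prime factors up to $K$.} The \emph{pattern} of $p$ is the tuple consisting of
$h=(m_p,P_K)$ and the numbers $h_\ell=(t_p(\ell),P_K)$, $\ell\in\mc L$. Note that
$h_\ell\mid h$. There are at most $T=2^{(K+1)\pi(K)}$ patterns. As $K\ll\sqrt{\log x}$, we have
$\log T\ll K^2/\log K=o(\log x)$.

Define a random pattern as follows. Each $q\le K$ divides $h$ with probability $1/\varphi(2q)$,
independently. Given $h$, the events $q\mid h_\ell$, for $q\mid h$ and $\ell\in\mc L$, are
independent and have probability $1/q$. If $n_\ell\mid N\mid P_K$ for all $\ell$, the probability
that $N\mid h$ and $n_\ell\mid h_\ell$ for all $\ell$ is $1/(\varphi(2N)\prod n_\ell)$. This is
the density in Lemma \ref{lem:joint}, which applies because no $\ell\in\mc L$ divides $P_K$. By
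M\"obius inversion, the number of $p\le x$ with a given pattern is $\Li(x)$ times its
probability, plus $O(TR)$.

Given $h$, the $K$ events $h_\ell=1$ are independent and have probability $\varphi(h)/h$. By
Hoeffding's inequality \cite{Hoe}, the proportion of them that occur differs from
$\varphi(h)/h$ by more than $\eta$ with probability at most $2e^{-2\eta^2K}\le2e^{-30k}$. Hence
\[ \#\{p\le x:\ |u_K(p)-v_K(p)|>\eta\}\le2e^{-30k}\Li(x)+O(T^2R). \]

\emph{Step 2: the remaining prime factors of $m_p$.} We have
\begin{equation}\label{eq:Sigma}
\sum_{q_1,\dots,q_k>K}\frac1{q_1\cdots q_k\,\varphi([q_1,\dots,q_k])}
\le\Bigl(\frac kK\Bigr)^k=b^{-k}.
\end{equation}
Indeed, fix $q_1,\dots,q_{i-1}$. Each of the at most $k-1$ repeated values of $q_i$ contributes
a factor below $1/K$. The new values together contribute at most
$\sum_{q>K}1/(q(q-1))\le1/K$.

Let $\sigma(p)$ be the sum of $1/q$ over the primes $q\mid m_p$ in $(K,Z]$. For
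$N\le Z^k=x^{1/10}$ the Brun--Titchmarsh inequality gives $\pi(x;N,1)\le3\pi(x)/\varphi(N)$.
Thus $\sum_{p\le x}\sigma(p)^k\le3b^{-k}\pi(x)$, and
\[ \#\{p\le x:\ \sigma(p)>\eta\}\le3\cdot600^{-k}\pi(x). \]
For the other primes, \eqref{eq:vw} gives $0\le v_K(p)-w_p\le\eta+10k/Z\le2\eta$.

\emph{Step 3: prime factors of $t_p(\ell)$ in $(K,Z]$.} Let $\nu(p)$ be the number of
$\ell\in\mc L$ for which $t_p(\ell)$ has such a factor. For each $k$-element subset of $\mc L$
and each choice of $q_1,\dots,q_k\in(K,Z]$, apply Lemma \ref{lem:joint} with the odd numbers
$n_i=q_i$ and $N=[q_1,\dots,q_k]$. By \eqref{eq:Sigma},
\[ \sum_{p\le x}\binom{\nu(p)}k\le\binom Kk\bigl(b^{-k}\Li(x)+O(x^{1/10}R)\bigr). \]
If $\nu(p)>\eta K$, then $\binom{\nu(p)}k\ge(\eta/2)^k\binom Kk$, because $\eta K\ge2k$. Since
$(2/\eta)^k=x^{o(1)}$, we get
\[ \#\{p\le x:\ \nu(p)>\eta K\}\le300^{-k}\Li(x)+O(x^{3/4}). \]

\emph{Step 4: prime factors of $t_p(\ell)$ above $Z$.} Suppose that $t_p(\ell)$ has such a
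factor for more than $\eta K\ge600k$ levels in $\mc L$. All these factors divide $m_p$, so one
of them occurs for at least $60$ levels. By Lemma \ref{lem:large}, the number of such $p\le x$
is
\[ \ll K^{60}\bigl(\pi(x)e^{-3\sqrt{\log x}}+x^{3/4+1/60+1/8}\bigr)=o(e^{-k}\pi(x)). \]

As $e^{-k}\pi(x)=x^{1-o(1)}$, we have removed at most $e^{-k}\pi(x)$ primes in all. For any
other prime, Steps 3 and 4 and \eqref{eq:uW} give $0\le u_K(p)-W(p)\le2\eta$. Together with
Steps 1 and 2 this yields $|W(p)-w_p|\le5\eta$. \qed

\subsection{The proof of Proposition \ref{prop:sparse}}
Put $y=(\log x)^2$ and $z=y^s$, with $s$ as in Lemma \ref{lem:sieve}. Let $k$ be the largest
integer with $(4z^4)^k\le x^{\epsilon/8}$, so that $k\asymp\log x/\log\log x$. Choose $C$ so
large that $K\ge z$ and $(k^2/K)^k\le1/x$.

Let $n$ be either an integer up to $z$ or an odd prime up to $x^{1/4}$. For $p$ with
$n\mid m_p$ put
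\[ \Theta_n(p)=\frac1K\sum_{\ell\in\mc L}\Bigl(\mathbf 1_{n\mid t_p(\ell)}-\frac1n\Bigr). \]
We claim that
\begin{equation}\label{eq:moment}
\sum_{p\le x,\ n\mid m_p}\Theta_n(p)^{2k}\le(k^2/K)^k\Li(x)+O(4^kR).
\end{equation}
For each tuple $(\ell_1,\dots,\ell_{2k})\in\mc L^{2k}$, multiply out
$\prod_i(\mathbf 1_{n\mid t_p(\ell_i)}-1/n)$. Apply Lemma \ref{lem:joint} with $N=n$ to each of
the $4^k$ terms; our choice of $n$ ensures \eqref{eq:indep}. The sum of the product over $p$ is
then
\[ \frac{\Li(x)}{\varphi(2n)}\,\mathbb E\prod_{i=1}^{2k}\Bigl(\xi_{\ell_i}-\frac1n\Bigr)
+O(4^kR), \]
where the $\xi_\ell$ are independent $\{0,1\}$-valued variables of mean $1/n$. The expectation
is at most $1$, and it vanishes if some level occurs exactly once. Every other tuple involves at
most $k$ levels, so there are at most $K^kk^{2k}$ of them. This proves \eqref{eq:moment}.

Call $p$ \emph{$n$-bad} if $n\mid m_p$ and $|\Theta_n(p)|>z^{-2}$. By \eqref{eq:moment}, the
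number of $n$-bad primes $p\le x$ is
\[ \ll(4z^4)^kR\le x^{1/2+5\epsilon/8}\log x. \]
Remove the primes that are $n$-bad for some $n\le z$. There are at most
$x^{1/2+5\epsilon/8+o(1)}$ of them. For any other $p$, Lemma \ref{lem:sieve} shows that $u_y(p)$
lies between the two numbers
\[ \sum_{n\mid m_p,\ n\le z}\lambda_n^\pm\Bigl(\frac1n+\Theta_n(p)\Bigr), \]
and hence that $|u_y(p)-v_y(p)|\le\eta+1/z$. Since $m_p$ has at most $\log x$ prime factors
above $y$, \eqref{eq:vw} gives $|v_y(p)-w_p|\le1/\log x$. Therefore
\begin{equation}\label{eq:uw}
|u_y(p)-w_p|\le2\eta .
\end{equation}
The first assertion follows, because $W(p)\le u_y(p)$.

For the second, put $j=\lceil8/\epsilon\rceil$. Remove also the primes $p$ that are $q$-bad for
some prime $q\in(y,x^{1/4}]$, and those for which some prime $q>x^{1/4}$ divides $t_p(\ell)$ for
$j$ levels in $\mc L$. By the bound above and Lemma \ref{lem:large}, their number is
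\[ \ll x^{3/4+5\epsilon/8}\log x+K^jx^{3/4+1/j+\epsilon/2}\le x^{3/4+5\epsilon/8+o(1)}. \]
At most three primes above $x^{1/4}$ divide $m_p$. So for the remaining $p$, \eqref{eq:uW} gives
\[ u_y(p)-W(p)\le\sum_{\substack{q\mid m_p\\ y<q\le x^{1/4}}}\Bigl(\frac1q+\frac1{z^2}\Bigr)
+\frac{3j}K\le\frac2{\log x}+\frac{3j}K\le\eta . \]
With \eqref{eq:uw} this completes the proof. \qed

\subsection{The proof of Theorem \ref{thm:artin}}
In case i) take $k=\lceil\log\frac2{\epsilon\alpha}\rceil$, which is at most $2\sqrt{\log x}$,
and take $K$ as in Proposition \ref{prop:dense}. In cases ii) and iii) take $K$ as in
Proposition \ref{prop:sparse}. In every case, $W(p)-w_p\le\epsilon/2$ for all but at most
$\epsilon|\mc S|/2$ primes $p\le x$, whichever set $\mc L$ is chosen.

Suppose that $\Delta_\ell>\epsilon|\mc S|$ for at least $2K$ levels. At least $K$ of them exceed
$K$, and we take $K$ of these as $\mc L$. Since $|W(p)-w_p|\le1$ for all $p$,
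\[ \epsilon|\mc S|<\frac1K\sum_{\ell\in\mc L}\Delta_\ell=\sum_{p\in\mc R}\bigl(W(p)-w_p\bigr)
\le\frac\epsilon2|\mc S|+\frac\epsilon2|\mc S|, \]
a contradiction. In cases i) and ii) the same argument applies to the levels with
$\Delta_\ell<-\epsilon|\mc S|$. So there are fewer than $4K$ exceptional levels, as claimed. \qed

\begin{Rem}\label{rem:sharp}
For fixed $\epsilon<1/6$, the order $\log(2/\alpha)$ in part i) of Theorem \ref{thm:artin} is
best possible. Fix $J$ levels. Let $\mc R=\mc S$ consist of the primes $p\le x$ with
$p\equiv1\bmod4$ that are quadratic residues modulo each of them. Then $\alpha\to2^{-J-1}$, and
$t_p(\ell)$ is even for all these $p$ and $\ell$. By Dirichlet's theorem and \eqref{eq:vw}, the
mean of $w_p$ over $\mc S$ tends to a limit that is at least
$\frac12\prod_{n\ge3}\bigl(1-\frac2{n(n-1)}\bigr)=\frac16$. So all $J$ levels are exceptional
for large $x$.
\end{Rem}

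\begin{Rem}\label{rem:noERH}
Suppose that $\alpha\ge\alpha_0$ and $\ell\le L_0$, and let $x$ be large in terms of
$\epsilon,\alpha_0,L_0$. Then the lower bound $N_\ell(\mc S)\ge M(\mc S)-\epsilon|\mc S|$ in
Theorem \ref{thm:sets} i) holds without ERH. The bound on the number of exceptions is unchanged,
and in particular does not depend on $L_0$. Indeed, as $W(p)\le u_K(p)$, only Steps 1 and 2 are
needed. Step 1 now involves finitely many fields, so the classical Chebotarev theorem suffices.
\end{Rem}

\section{Irregular primes in arithmetic progression}
\subsection{The proof of Theorem \ref{thm:AP}}
We may assume that $\epsilon<1$. Put $Y_*=Y$ for the first estimate and
$Y_*=Y/\sqrt{\varphi(d)}$ for the second. Let $\|\cdot\|$ denote the maximum, respectively the
mean, of the absolute value over the classes $a$. Take $D_a\ge0$ as small as possible and put
$z=(X/Y_*)^{1/3}$. We must show that
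\[ \|D_a\|\ll x^\epsilon X^{2/3}Y_*^{1/3}. \]
As $D_a\le X$, this is trivial if $z\le1$. So assume that $1<z\le x$; the upper bound holds
automatically. Note that $X/z=z^2Y_*=X^{2/3}Y_*^{1/3}$.

Let $\mc A$ be the set of primes $p\in I$ with $p\equiv a\bmod d$ and $p\nmid2\ell$. Write
\[ \#\{p\in\mc A:\ n\mid t_p(\ell)\}=g(n)X+R_a(n). \]
The classes $a$ with $c_a(n)=1$ correspond to distinct central elements of the Galois group of
$F_n$. In the other classes only ramified primes can be counted. For $n\le x^2$ there are
$O(\log x)$ ramified primes in all, so Lemma \ref{lem:cheb} gives
$\sum_aR_a(n)^2\ll x\log^2(\ell x)$. Using the Cauchy--Schwarz inequality for the mean, we get
\begin{equation}\label{eq:rem}
\|R_a(n)\|\ll Y_*\log x\qquad(n\le x^2).
\end{equation}
Let $\tau$ be the divisor function and put $\theta=\epsilon/2$. By \eqref{eq:inv} and
\eqref{eq:gbound},
\begin{equation}\label{eq:tail}
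\sum_{t>z}\tau(t)^4\delta(t)\ll\sum_{t>z}\frac{(d,t)}{t^{2-\theta}}
\le\sum_{f\mid d}f^{\theta-1}\sum_{m>z/f}m^{\theta-2}
\ll\tau(d)z^{\theta-1}\ll\frac{x^\epsilon}z .
\end{equation}
If $r>z$, then $D_a\le\kappa_{d,a}(r)X\ll x^\epsilon X/z$ and we are done.

Now let $r\le z$. As in Selberg's sieve, we majorize by a square. Put
\[ \lambda_n=\sum_{f\mid n,\ f\le r}\mu(n/f),\qquad
\Phi(t)=\sum_{n\mid t,\ n\le z}\lambda_n . \]
Then $|\lambda_n|\le\tau(n)$ and $|\Phi(t)|\le\tau(t)^2$. By M\"obius inversion,
$\Phi(t)=\mathbf 1_{t\le r}$ for $t\le z$. Since $r\le z$, it follows that
$\mathbf 1_{t\le r}\le\Phi(t)^2$ for every $t$. Hence
\[ \#\{p\in\mc A:\ t_p(\ell)\le r\}\le
\sum_{n_1,n_2\le z}\lambda_{n_1}\lambda_{n_2}\bigl(g([n_1,n_2])X+R_a([n_1,n_2])\bigr). \]
By \eqref{eq:inv} and \eqref{eq:tail}, the coefficient of $X$ is
\[ \sum_t\delta(t)\Phi(t)^2=1-\kappa_{d,a}(r)+O(x^\epsilon/z). \]
We have $|\mc A|=X+R_a(1)$, and every $p\in\mc A$ with $t_p(\ell)>r$ has $i_\ell(p)\ge r$ by
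Lemma \ref{lem:index}. So \eqref{eq:rem} gives
\[ \|D_a\|\ll\frac{x^\epsilon X}z+\Bigl(\sum_{n\le z}\tau(n)\Bigr)^2Y_*\log x
\ll x^\epsilon\Bigl(\frac Xz+z^2Y_*\Bigr), \]
as required. \qed

\subsection{The proof of Corollary \ref{cor:siegel}}
Put $\bar\delta_{d,a}=\sum_n\mu(n)g_0(n)$.

\begin{Lem}\label{lem:weights}
{\rm 1)} The mean of $w_p$ over the primes $p\equiv a\bmod d$ is $\bar\delta_{d,a}$. Moreover
$\delta_{d,a}\to\bar\delta_{d,a}$ as $\ell\to\infty$.\\
{\rm 2)} Let $(b_p)$ be a bounded sequence. Then $b_p$ has mean zero over the primes of every
reduced residue class if and only if $b_pw_p$ does.
\end{Lem}
\begin{proof}
For fixed $y$, the mean over $p\le x$ of the last sum in \eqref{eq:vw} is $O(1/y)+o(1)$. This
follows from the Brun--Titchmarsh inequality for $q\le\sqrt x$ and is trivial for larger $q$.
So, with mean error $O(1/y)$, we may replace $w_p$ by $v_y(p)$, and $1$ by $w_p/v_y(p)$. The
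functions $v_y(p)$ and $1/v_y(p)$ are periodic in $p$. Letting $y\to\infty$ gives 2).

The mean of $v_y(p)$ over the class is $\sum_{n\mid P_y}\mu(n)g_0(n)$, which gives the first
claim of 1). The second follows from \eqref{eq:g0}, \eqref{eq:gbound} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:siegel}]
Fix $a$ and $d$. Let $\omega(x)$ be the sum of $w_p$ over the $B$-regular primes $p\le x$ in
the class, divided by $\pi(x;d,a)$. By Theorem \ref{thm:sets} i) and Lemma \ref{lem:weights},
for each $\epsilon>0$ there is a $C$ such that, for every large $x$,
\begin{equation}\label{eq:star}
\Bigl|\frac{\mc P_\ell(x;d,a)}{\pi(x;d,a)}-1+\omega(x)\Bigr|\le\epsilon
\qquad\text{and}\qquad|\delta_{d,a}-\bar\delta_{d,a}|\le\epsilon
\end{equation}
for all but at most $C$ levels $\ell\le x$.

Apply Lemma \ref{lem:weights} with $b_p=\mathbf 1_{p\text{ is $B$-regular}}-1/\sqrt e$. It shows
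that Conjecture \ref{con:S} holds if and only if $\omega(x)\to\bar\delta_{d,a}/\sqrt e$ for all
$a$ and $d$. With \eqref{eq:star} this proves i).

Next let $\gamma\in\{1/\sqrt e,1\}$, and suppose that
$\mc P_\ell(x;d,a)/\pi(x;d,a)\to1-\gamma\delta_{d,a}$ for infinitely many levels. Choose $C+1$
of them. For each large $x$ one of these satisfies \eqref{eq:star}, so
$|\omega(x)-\gamma\bar\delta_{d,a}|\le3\epsilon$. Hence $\omega(x)\to\gamma\bar\delta_{d,a}$.
For $\gamma=1/\sqrt e$ this proves ii).

For $\gamma=1$, let $b_p$ be the indicator of the $B$-irregular primes $p\equiv a\bmod d$. We
have shown that $\sum_{p\le x}b_pw_p=o(\pi(x))$. As $b_p\ge0$, Lemma \ref{lem:weights} shows
that these primes have density zero. This is the second half of iii). The first half follows
from Lemma \ref{lem:index} and \eqref{eq:hooley}.
\end{proof}

\section{Prime moduli of newform congruences}
We quote the following special case of a theorem of Gaba and Popa \cite{GP}, which refines work
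of Billerey and Menares \cite{BM}. It is also contained in \cite[Theorem 1.2]{KKMS}.

\begin{Lem}\label{lem:GP}
Let $k\ge4$ be even and $\varepsilon=\pm1$. Let $p\ge k+2$ be a prime with
$p\nmid\ell(\ell+1)$ and $p\mid1+\varepsilon\ell^{k/2}$. Then some newform in
$S_k(\Gamma_0(\ell))$ is congruent to $E^\varepsilon_{k,\ell}$ modulo a prime above $p$.
\end{Lem}

In a given weight, the criteria of these papers involve $B_k$. Our observation is that $B_k$
disappears when the weight is free.

\begin{Prop}\label{prop:new}
A prime $p>\ell+1$ is a new Ramanujan prime of level $\ell$ if and only if $t_p(\ell)>1$.
\end{Prop}
\begin{proof}
Suppose that $t_p(\ell)>1$ and put $k=2\ord_p(\ell^2)$. Then $k\le(p-1)/2$, and $k\ge4$ because
$p\nmid\ell^2-1$. Also $\ell^{k/2}\equiv\pm1\bmod p$. So Lemma \ref{lem:GP} applies with a
suitable sign.

Suppose next that $t_p(\ell)=1$. For even $j$ we then have $\ell^j\equiv1\bmod p$ only if
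$p-1\mid j$. Assume that $f\equiv E^\varepsilon_{k,\ell}\bmod\mathfrak p$ for a newform $f$ of
level $\ell$, where $p-1\nmid k$. Put $c=\varepsilon\ell^{k/2}$ and $\beta=\ell^{k-1}$. Since
$c^2=\ell^k\not\equiv1$, we have $c\not\equiv-1\bmod p$. The Fourier coefficients of $f$ satisfy
$a_{\ell^2}(f)=a_\ell(f)^2$, so
\[ 0\equiv(1+\beta+c)^2-\bigl(1+\beta+\beta^2+c(1+\beta)\bigr)=(c+1)(c+\beta)\bmod p. \]
Thus $c\equiv-\beta$. Squaring gives $\ell^{k-2}\equiv1\bmod p$, so $k\equiv2\bmod(p-1)$. As
$p\ge5$, Kummer's congruence gives $B_k/k\equiv B_2/2=1/12\bmod p$. The constant term
$-(1+c)B_k/(2k)$ of $E^\varepsilon_{k,\ell}$ is therefore a unit at $p$. This is impossible,
since $f$ is a cusp form.
\end{proof}

Theorem \ref{thm:new} follows from Proposition \ref{prop:new} and \eqref{eq:hooley}.

\section{Earlier work on primitive roots}
\subsection{A fixed base}
Theorem \ref{thm:AP} rests on an upper bound for the number of primes modulo which $\ell$ has
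small index. An unconditional bound of this kind, with a logarithmic saving, goes back to
A.\,I.~Vinogradov; see Moree's survey \cite{Moree}. Under ERH, Zoeteman \cite{Zo} and Fan and
Pollack \cite{FP} made Hooley's asymptotic uniform in the modulus and in the base, respectively.
Hooley's method saves only a logarithm, because of prime factors of the index near $\sqrt x$.
A one-sided estimate can ignore these factors, which is why Theorem \ref{thm:AP} saves a power
of $x$.

\subsection{A varying base}
Asymptotics for almost all bases were proved by Stephens \cite{St} and, in much shorter ranges,
by Klurman, Shparlinski and Ter\"av\"ainen \cite{KST}. These concern the set of all primes up to
$x$. Bounded sets of exceptional bases appear in the work of Gupta and Murty \cite{GM} and
Heath-Brown \cite{HB} on the infinitude of primes with a given primitive root. The random model
in Step 1 is the one underlying the theorem of K.\,R.~Matthews \cite{KMa} on simultaneous
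primitive roots.

Two ideas in the proof of Theorem \ref{thm:artin} come from elsewhere. A set of density $\alpha$
can correlate with only $O(\log(2/\alpha))$ independent functions; this is the principle of
Chang's lemma \cite{Chang}. The use of a high moment for sets of size above $x^{1/2}$ follows
Karatsuba's treatment of double character sums.

\end{document}
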